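\documentclass[11pt]{amsart}

\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\B}{\mathbb B}
\newcommand{\W}{\mathscr W}
\newcommand{\HH}{\mathscr H}
\newcommand{\MM}{\mathscr M}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\KK}{\mathcal K}
\newcommand{\rf}{\mathfrak r}
\newcommand{\dd}{\,\textnormal d}
\newcommand{\id}{\textnormal{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

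\title[Optimal Moduli and Bi-conformal Energy]{A Characterization of the Optimal Moduli of Continuity for Deformations of Bi-conformal Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iwaniec, Onninen and Zhu constructed homeomorphisms of Sobolev class $\W^{1,n}$, with inverse of the same class, for which the map and its inverse share a prescribed optimal modulus of continuity. Their modulus is smooth, concave near the origin, and subject to two differential inequalities and an integral condition. We determine all pairs of functions that occur as the optimal moduli of such a map and of its inverse at a point. No regularity is assumed, and the two functions need not be equal. For each pair, one map minimizes, up to constant factors, both global moduli of continuity and the $\W^{1,p}$-energies of the map and of its inverse for all $1<p<\infty$.

We also show that the global modulus of a $\W^{1,n}$-homeomorphism satisfies a Dini condition. Concave non-Lipschitz moduli satisfying this condition can be prescribed at small distances, globally and at a point at once, with no implied constant.
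\end{abstract}

\maketitle

\section{Introduction}

Let $h\colon\X\to\Y$ be a homeomorphism between domains in $\R^n$, $n\ge2$, and let $f=h^{-1}$. In the terminology of Iwaniec, Onninen and Zhu \cite{IOZ}, $h$ is a \emph{deformation of bi-conformal energy} if $h$ and $f$ are of class $\W^{1,n}_{\rm loc}$ and
\[
\int_\X|Dh(x)|^n\dd x+\int_\Y|Df(y)|^n\dd y<\infty .
\]
The \emph{optimal moduli of continuity} of $h$, at a point $x_\circ$ and globally, are
\[
\omega_h(x_\circ;t)=\max_{|x-x_\circ|=t}|h(x)-h(x_\circ)|,\qquad
\Omega_h(t)=\sup_{|x-x'|\le t}|h(x)-h(x')| .
\]
On compact sets both are $O(\log^{-1/n}(1/t))$; see \cite[Chapter 7]{IM}. For a quasiconformal map, the pointwise moduli of $h$ and $f$ are inverse to each other up to a constant factor \cite[Theorem 1.1]{IOZ}. The main theorem of \cite{IOZ} shows that under finite bi-conformal energy they may instead be equal.

We need some notation to state it. A \emph{modulus} is an increasing homeomorphism of $[0,\infty)$, and $\MM$ is the class of moduli with $\phi(t)=t$ for $t\ge1$. Let $\HH$ be the class of homeomorphisms $H$ of $\R^n$ that fix the origin and every point outside the open unit ball $\B$. We write $F=H^{-1}$, and take the energies of $H$ and $F$ over $\B$.\footnote{We write $A\preccurlyeq B$ for $A\le cB$. The constant depends only on $n$ and on the exponent $p$, except in bounds of the form $\Omega\preccurlyeq\phi$ for a given modulus $\phi$, where it may also depend on $\phi$.} Suppose that $\phi\in\MM$ is $\mathscr C^1$ on $(0,1]$, is $\mathscr C^2$ and concave near the origin, and satisfies
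\begin{equation}\label{eq:IOZ}
\phi'(t)\le\frac{\phi(t)}t\le C\,[\phi'(t)]^2,\qquad \int_0^1\phi(t)^n\frac{\dd t}t<\infty .
\end{equation}
By \cite[Theorem 14.1]{IOZ}, there is then $H\in\HH$ of bi-conformal energy with $\omega_H(0;\cdot)=\omega_F(0;\cdot)=\phi$ and $\Omega_H+\Omega_F\preccurlyeq\phi$.

Our first result describes every pair of pointwise moduli that can occur.

\begin{theorem}\label{thm:local}
Let $\phi$ and $\psi$ be moduli. There exist a deformation $h$ of bi-conformal energy and a point $x_\circ$ such that
\[
\omega_h(x_\circ;t)=\phi(t),\qquad \omega_f(h(x_\circ);t)=\psi(t)\qquad\text{for all small }t
\]
if and only if the following conditions hold for some $\delta>0$.
\begin{enumerate}[\rm(A)]
\item $\displaystyle\int_0^\delta\big[\phi(t)^n+\psi(t)^n\big]\frac{\dd t}t<\infty$.
\item $\displaystyle\int_0^\delta\!\!\int_0^\delta\frac{|g(b)-g(a)|^n}{|b-a|^2}\dd a\dd b<\infty$ for each $g\in\{\phi,\psi,\phi^{-1},\psi^{-1}\}$.
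\item There are locally absolutely continuous $\nu$ and $\nu_*$ on $(0,\delta)$ with
\[
\psi^{-1}\le\nu\le\phi,\qquad \phi^{-1}\le\nu_*\le\psi,\qquad
\int_0^\delta\big(|\nu'|^n+|\nu_*'|^n\big)\,t^{n-1}\dd t<\infty .
\]
\end{enumerate}
\end{theorem}

Condition (B) is the trace condition for a line in $\R^n$; for $n=2$ it is that of Douglas \cite{Do}. It holds for H\"older continuous $g$, by \eqref{eq:monotone} below. Condition (C) couples the two moduli, and an explicit test for it is given in Section \ref{sec:profile}. It is automatic if $\phi(t)\ge t$ and $\psi(t)\ge t$, but it is not redundant. For instance, let $\phi$ be Salem's singular function \cite{Sa}, which is H\"older continuous together with its inverse, and let $\psi=\phi^{-1}$. Then (A) and (B) hold, and (C) fails.

Theorem \ref{thm:local} comes from a quantitative statement, Theorem \ref{thm:main}, which covers all Sobolev exponents $1<p<\infty$ and also controls the global moduli. Here is the case that corresponds to \cite{IOZ}.

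\begin{theorem}[Equal moduli]\label{thm:equal}
Let $\phi\in\MM$. There is $H\in\HH$ of bi-conformal energy with $\omega_H(0;\cdot)=\omega_F(0;\cdot)=\phi$ if and only if $\phi(t)\ge t$ for all $t$ and
\[
\int_0^1\phi(t)^n\frac{\dd t}t+\int_0^2\!\!\int_0^2\frac{|\phi(b)-\phi(a)|^n+|\phi^{-1}(b)-\phi^{-1}(a)|^n}{|b-a|^2}\dd a\dd b<\infty .
\]
Such a map can be chosen with $\Omega_H+\Omega_F\preccurlyeq\phi$ if and only if, in addition, $\Omega_\phi+\Omega_{\phi^{-1}}\preccurlyeq\phi$.
\end{theorem}

Remark \ref{rem:IOZ} shows that this contains the theorem of \cite{IOZ}. For concave moduli we can also remove the implied constants at small distances. Moreover, the Dini condition (A) turns out to be necessary for the \emph{global} modulus, although the worst point may change with the scale.

\begin{theorem}[Global moduli]\label{thm:global}
\begin{enumerate}[\rm(a)]
\item Every $H\in\HH$ of class $\W^{1,n}(\B)$ satisfies
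\[
\int_0^1\Omega_H(t)^n\frac{\dd t}t\preccurlyeq\int_\B|DH|^n .
\]
\item Let $\phi$ and $\psi$ be moduli that are concave near $0$ and have infinite slope at $0$. There is $H\in\HH$ of bi-conformal energy with
\[
\Omega_H(t)=\omega_H(0;t)=\phi(t),\qquad \Omega_F(t)=\omega_F(0;t)=\psi(t)
\]
for all small $t$ if and only if {\rm(A)} holds.
\end{enumerate}
\end{theorem}

The introduction of \cite{IOZ} leaves open whether $\log^{-1/n}(1/t)$ is the best universal modulus for bi-conformal energy. It is the best one, although by (a) no single map has it as its optimal modulus.

\begin{corollary}\label{cor:log}
A modulus $\omega$ satisfies $\Omega_H(t)=O(\omega(t))$ as $t\to0$, for every $H\in\HH$ of bi-conformal energy, if and only if $\liminf_{t\to0}\omega(t)\log^{1/n}(1/t)>0$.
\end{corollary}

Apart from \cite{IOZ}, the closest work is that of Koski and Onninen \cite{KO}. They proved that a circle homeomorphism has a bi-Sobolev extension to the disk exactly when it and its inverse satisfy the corresponding Douglas conditions. Y.~Zhu \cite{Zh} extended this to Orlicz--Sobolev spaces. Like their extension, ours keeps the distance to the distinguished line fixed near that line, and regularizes the data at that distance. Our problem has a further constraint, since every sphere about the origin must be sent between two given spheres. This is the source of (C). Sharp moduli for mappings of finite distortion are studied in \cite{OZ,CH}, and a logarithmic modulus for circle homeomorphisms of finite energy in \cite{FMY}.

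Several of our tools are classical. We use Gehring's oscillation estimate on spheres \cite{Ge}, which readily gives (A) at a fixed point. We also use averages of the kind introduced by Beurling and Ahlfors \cite{BA}, a variant of McShane's extension formula \cite{Mc}, and Minty's parametrization of a monotone graph \cite{Mi}.

\section{Moduli of continuity and three functionals}

We write $\Omega_g$ for the global modulus of any map $g$ on a convex set. It is subadditive, and therefore
\begin{equation}\label{eq:sub}
\Omega_g(s)\le 2\,\frac st\,\Omega_g(t)\qquad\text{for }s\ge t>0 .
\end{equation}

Let $h$ be a homeomorphism with $h(0)=0$. For radii $r$ such that $\overline B(0,r)$ lies in its domain, put
\begin{equation}\label{eq:mM}
m(r)=\min_{|X|=r}|h(X)|,\qquad M(r)=\max_{|X|=r}|h(X)| .
\end{equation}
These functions are continuous, and they are strictly increasing because $h$ is open. The closed ball of radius $m(r)$ about $0$ lies in $h(\overline B(0,r))$ and touches its boundary. Hence
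\begin{equation}\label{eq:inverse}
M=\omega_h(0;\cdot),\qquad m^{-1}=\omega_f(0;\cdot).
\end{equation}
If $a<b$ and $g\in\{m,M\}$, there is a unit vector $e$ such that
\begin{equation}\label{eq:ray}
g(b)-g(a)\le|h(be)-h(ae)| .
\end{equation}
Indeed, choose $e$ with $|h(be)|=M(b)$ if $g=M$, and with $|h(ae)|=m(a)$ if $g=m$. In particular, for $H\in\HH$ we have $m,M\in\MM$ and
\begin{equation}\label{eq:lowerOmega}
\max\{\Omega_m,\Omega_M\}\le\Omega_H .
\end{equation}

\begin{definition}
For $1<p<\infty$ and $g,m,M\in\MM$ with $m\le M$, set
\begin{gather*}
\mathsf E_p[g]=\int_0^1\Big(\frac{g(t)}t\Big)^pt^{n-1}\dd t,\qquad
\mathsf D_p[g]=\int_0^2\!\!\int_0^2\frac{|g(b)-g(a)|^p}{|b-a|^{p+2-n}}\dd a\dd b,\\
\mathsf R_p[m,M]=\inf_{m\le\nu\le M}\int_0^1|\nu'(t)|^p\,t^{n-1}\dd t .
\end{gather*}
The infimum is over locally absolutely continuous $\nu$ on $(0,1]$, and is $\infty$ if there are none. Finally, let
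\[
\mathsf I_p[m,M]=\mathsf E_p[M]+\mathsf D_p[m]+\mathsf D_p[M]+\mathsf R_p[m,M].
\]
\end{definition}

The contribution of $[1,2]^2$ to $\mathsf D_p$ shows that $1\preccurlyeq\mathsf I_p[m,M]$. Since $g$ is increasing,
\begin{equation}\label{eq:monotone}
\int_0^{T-s}[g(a+s)-g(a)]^p\dd a\le\Omega_g(s)^{p-1}\,g(T)\,s\qquad(0<s<T).
\end{equation}
It follows that
\begin{equation}\label{eq:subcritical}
\mathsf E_p[g]+\mathsf D_p[g]\preccurlyeq1\qquad\text{when }1<p<n .
\end{equation}
By convention, $\int|Dh|^p=\infty$ if $h$ is not a Sobolev map.

\section{Necessary conditions}

Let $\mathcal M$ denote the uncentered maximal operator. Let $G^*$ denote the non-increasing rearrangement of a function $G\ge0$.

\begin{lemma}\label{lem:osc}
Let $p>n-1$, and let $h\colon\X\to\Y$ be a homeomorphism with $Dh\in\mathscr L^p(\X)$. There is a Borel function $G\ge0$ with $\int_{\R^n}G^p\preccurlyeq\int_\X|Dh|^p$ such that
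\[
\diam h\big(\overline B(X,t)\big)\le t\,G(Z)\qquad\text{whenever }Z\in B(X,2t)\subset\X .
\]
\end{lemma}

\begin{proof}
Put $q=(n-1+p)/2$. For almost every $\rho\in(t,2t)$, Morrey's inequality on the sphere $S=\partial B(X,\rho)$ gives
\[
[\diam h(S)]^q\preccurlyeq\rho^{\,q+1-n}\int_S|Dh|^q .
\]
Since $h$ is open, $\diam h(\overline B(X,t))\le\diam h(S)$. Averaging over $\rho$, we obtain
\[
\diam h\big(\overline B(X,t)\big)\preccurlyeq t\Big(t^{-n}\int_{B(X,2t)}|Dh|^q\Big)^{1/q}.
\]
Take for $G$ a suitable multiple of $[\mathcal M(|Dh|^q\chi_\X)]^{1/q}$. The maximal theorem applies because $p/q>1$.
\end{proof}

\begin{proposition}\label{prop:dini}
Let $h$ be as in Lemma \ref{lem:osc}. Let $\mathbf X$ be a set such that $B(X,2T)\subset\X$ for all $X\in\mathbf X$, and put $o(t)=\sup_{X\in\mathbf X}\diam h(\overline B(X,t))$. Then
\[
\int_0^T\Big(\frac{o(t)}t\Big)^pt^{n-1}\dd t\preccurlyeq\int_\X|Dh|^p .
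\]
\end{proposition}

\begin{proof}
Let $X\in\mathbf X$ and $t\le T$. The inequality $G\ge t^{-1}\diam h(\overline B(X,t))$ holds on a set of measure greater than $|\B|t^n$. Hence $o(t)/t\le G^*(|\B|t^n)$. Raise this to the power $p$ and integrate against $t^{n-1}\dd t$.
\end{proof}

For $H\in\HH\cap\W^{1,p}(\B)$, the mean of $DH$ over $\B$ is the identity matrix. By Jensen's inequality,
\begin{equation}\label{eq:bigball}
1+\int_{B(0,4)}|DH|^p\preccurlyeq\int_\B|DH|^p .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:global}(a)]
Apply Proposition \ref{prop:dini} with $p=n$, $T=1$, $\mathbf X=\overline\B$ and $\X=B(0,4)$. We have $\Omega_H(t)\le t+o(t)$, so \eqref{eq:bigball} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:nec}
Let $h$ be a homeomorphism on $B(0,2T)$ with $h(0)=0$ and $\mathcal E=\int_{B(0,2T)}|Dh|^p<\infty$, where $p>1$. Define $m$ and $M$ by \eqref{eq:mM}.
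\begin{enumerate}[\rm(a)]
\item There is a locally absolutely continuous $\nu$ on $(0,T]$ with $m\le\nu\le M$ and $\int_0^T|\nu'|^pt^{n-1}\dd t\preccurlyeq\mathcal E$.
\item If $p>n-1$, then for $g\in\{m,M\}$,
\[
\int_0^T\Big(\frac{M(t)}t\Big)^pt^{n-1}\dd t+\int_0^T\!\!\int_0^T\frac{|g(b)-g(a)|^p}{|b-a|^{p+2-n}}\dd a\dd b\preccurlyeq\mathcal E .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), let $\nu(t)$ be the mean of $|h|$ over the sphere $|X|=t$. Then $|\nu'(t)|$ is at most the mean of $|Dh|$ over that sphere, and H\"older's inequality applies.

The first integral in (b) is estimated by Proposition \ref{prop:dini} with $\mathbf X=\{0\}$. In the second we may assume $a<b$. Where $b>2a$, the integrand is $\preccurlyeq M(b)^pb^{n-2-p}$, so this part is controlled by the first integral.

Now let $b=a+s\le T$ with $s\le a$. By \eqref{eq:ray} and Lemma \ref{lem:osc}, there is a unit vector $e$ such that
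\[
g(a+s)-g(a)\le s\,G(Z)\qquad\text{for all }Z\in B(ae,2s).
\]
This ball meets the sphere $|Z|=a$ in a set of area greater than $cs^{n-1}$, where $c=c(n)>0$. Let $G_a^*$ be the rearrangement of the restriction of $G$ to that sphere. Then $g(a+s)-g(a)\le s\,G_a^*(cs^{n-1})$, whence
\[
\int_0^{\min\{a,T-a\}}\Big(\frac{g(a+s)-g(a)}s\Big)^ps^{n-2}\dd s\preccurlyeq\int_{|Z|=a}G^p .
\]
Integration in $a$ completes the proof.
\end{proof}

\section{Concave moduli without implied constants}

In this section we prove Theorem \ref{thm:global}(b). The necessity of (A) follows from part (a), so we assume (A) and construct the map.

From now on $e_n=(0,\dots,0,1)$, and $\rf(x,t)=(x,-t)$ is the reflection of $\R^n=\R^{n-1}\times\R$. Let $\theta(X)\in[0,\pi]$ be the angle between $X$ and $e_n$. Split $\R^n$ into a wide and a narrow closed cone,
\[
\mathcal W=\{\theta\le2\pi/3\},\qquad \mathcal N=\{\theta\ge2\pi/3\}.
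\]
We shall use the cut-off function $\eta(X)=\min\{1,(2-2|X|)_+\}$.

\subsection{A vertical stretching}
Choose $\delta>0$ so small that $\phi$ is concave on $[0,\delta]$, $\phi'\ge1$ there, and $\phi(\delta)\le1/6$. Put $u(s)=\phi(s)-s$ for $s\le\delta$, and $u(s)=u(\delta)$ for $s\ge\delta$. This function is concave and non-decreasing; we write $u'$ for its right derivative. For $\frac14\le\tau\le\frac12$, let $\ell_\tau(X)$ be the distance from $X$ to the convex cone $K_\tau=\{t\le-\tau|x|\}$, which contains $\mathcal N$. Define
\[
V(X)=4\int_{1/4}^{1/2}u(\ell_\tau(X))\dd\tau,\qquad S_\phi(X)=X+\eta(X)V(X)\,e_n .
\]
Since $u$ is subadditive and $\ell_\tau$ is $1$-Lipschitz,
\begin{equation}\label{eq:V}
\Omega_V\le u,\qquad V=0\ \text{ on }\mathcal N,\qquad V(te_n)=u(t)\ \text{ for }t\ge0 .
\end{equation}

Let $X=(x,t)$ and $X'=(x',t')$ satisfy $t'-t\ge|x'-x|$. Then $X-X'\in K_\tau$, so $\ell_\tau(X)\le\ell_\tau(X')$ and $V(X)\le V(X')$. Recall that $V\le1/6$ and that $\eta$ is $2$-Lipschitz. Hence the last coordinate of $S_\phi(X')-S_\phi(X)$ is at least
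\[
\Big(1-\frac{2\sqrt2}6\Big)(t'-t)\ge\frac{t'-t}2 .
\]
Thus $S_\phi$ maps each vertical line increasingly onto itself, belongs to $\HH$, and has a Lipschitz inverse. It is the identity on $\mathcal N$, and so it maps $\mathcal W$ onto itself.

The increment of $V$ along any segment is at most the integral over that segment of
\[
w(X)=4\int_{1/4}^{1/2}u'(\ell_\tau(X))\,\chi_{\{\ell_\tau(X)>0\}}\dd\tau .
\]
We claim that $w(X)\le16\,u(|X|)/|X|$ for $X\ne0$. If $t\le-|x|$, then $w=0$. If $t\ge|x|$, then $\ell_\tau\ge|X|/2$, and the claim follows from concavity. If $|x|\ge|t|$, note that $\ell_\tau$ is positive exactly when $s=\frac12(t+\tau|x|)$ is, and that $\ell_\tau\ge s$. Taking $s$ as the variable of integration gives $w\le8u(|X|)/|x|$, as required.

Consequently $S_\phi$ is Lipschitz away from the origin. By (A), it belongs to $\W^{1,n}(\B)$.

\subsection{A change of the polar angle}
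Let $\Theta(\theta)=\theta/2$ for $\theta\le2\pi/3$, and $\Theta(\theta)=2\theta-\pi$ for $\theta\ge2\pi/3$. Let $\Xi\in\HH$ be the map that preserves $|X|$ and the direction of $x$, and replaces $\theta$ by $\theta+\eta(X)(\Theta(\theta)-\theta)$. It is bi-Lipschitz. In the ball $B(0,\frac12)$ it sends $\mathcal W$ into $\rf\mathcal N$ and satisfies $\rf\circ\Xi^{-1}\circ\rf=\Xi$.

Moreover, $\Xi$ is $1$-Lipschitz on $\mathcal W\cap B(0,\frac12)$. Indeed, the cosine of the angle between two vectors with polar angles $\theta$ and $\theta'$ is a convex combination of $\cos(\theta-\theta')$ and $\cos(\theta+\theta')$. The weights depend only on the directions of the horizontal parts. Halving $\theta$ and $\theta'$ decreases neither cosine, because $\cos(\alpha/2)\ge\cos\alpha$ for $|\alpha|\le4\pi/3$.

\subsection{Proof of Theorem \ref{thm:global}(b)}
Put $T_\psi=\rf\circ S_\psi\circ\rf$, which is the identity on $\rf\mathcal N$, and define
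\[
H=T_\psi^{-1}\circ\Xi\circ S_\phi,\qquad F=S_\phi^{-1}\circ\Xi^{-1}\circ T_\psi .
\]
Each map is a Lipschitz map composed with a $\W^{1,n}$-map. Hence $H\in\HH$ has bi-conformal energy.

Fix $\rho<\delta/2$ with $S_\phi(B(0,\rho))\subset B(0,\frac12)$. On $\mathcal W\cap B(0,\rho)$ we have $H=\Xi\circ S_\phi$. By \eqref{eq:V}, for $X$ and $X'$ in this set and $d=|X-X'|$,
\begin{equation}\label{eq:exact}
|H(X)-H(X')|\le d+u(d)=\phi(d).
\end{equation}
Also $H(te_n)=\phi(t)e_n$ for $0\le t<\rho$.

Choose $L$ so that $H$ is $L$-Lipschitz on $\mathcal N$ and on every segment that avoids $B(0,\rho/2)$. Choose $d_\circ<\rho/2$ so that $\phi'\ge L$ on $(0,d_\circ)$. We check that \eqref{eq:exact} holds for every pair with $d<d_\circ$. If $[X,X']$ avoids $B(0,\rho/2)$, or if both points lie in $\mathcal N$, we use $Ld\le\phi(d)$. The only remaining case is that the segment lies in $B(0,\rho)$, with $X\in\mathcal W$ and $X'\in\mathcal N$. It then contains a point of $\mathcal W\cap\mathcal N$, at distance $d_1$ from $X$, say. Therefore
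\[
|H(X)-H(X')|\le\phi(d_1)+L(d-d_1)\le\phi(d).
\]
So $\phi(t)\le\omega_H(0;t)\le\Omega_H(t)\le\phi(t)$ for $t<d_\circ$. The same argument applies to $\rf\circ F\circ\rf=T_\phi^{-1}\circ(\rf\circ\Xi^{-1}\circ\rf)\circ S_\psi$. \qed

\begin{remark}
The restriction to small $t$ cannot be removed. Suppose that $H\in\HH$ and $\Omega_H(t)=\omega_H(0;t)$ for all $t$. Then $|H(X)-se|\le|X-se|$ for every unit vector $e$ and all large $s$. Letting $s\to\infty$ gives $H(X)=X$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:log}]
Sufficiency follows from Theorem \ref{thm:global}(a), since $\Omega_H(t)^n\log(1/t)\le\int_t^1\Omega_H(s)^n\dd s/s$. If the lower limit is zero, put $\lambda(t)=\log^{-1/n}(e/t)$, and choose $t_k\to0$ in $(0,1)$ with $\omega(t_k)\le4^{-k}\lambda(t_k)$. Let
\[
\phi(t)=\sqrt t+\sum_{k\ge1}2^{-k}\lambda(t_k)\min\{1,t/t_k\}.
\]
The $k$-th term has norm at most $2^{-k}$ in $\mathscr L^n((0,1),\dd t/t)$. So Theorem \ref{thm:global}(b) applies with $\psi=\phi$, while $\phi(t_k)\ge2^k\omega(t_k)$.
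\end{proof}

\section{The plan of the general construction}

In \cite{IOZ}, a stretching of the upper half-space is glued to the reflection of its inverse. This relies on the identity lying between the two prescribed profiles, which need not happen for a general pair. We start instead from the formula
\[
\phi=(\id+\phi^{-1})^{-1}\circ(\id+\phi),
\]
which is Minty's parametrization of the graph of $\phi$. Both $\id+\phi$ and $\id+\phi^{-1}$ have Lipschitz inverses. We shall construct maps $\PP$ and $\QQ$ of $\R^n$ with the same property, and set $H=\QQ^{-1}\circ\PP$. Then $H$ is as regular as $\PP$, and $F$ is as regular as $\QQ$. Both factors are supplied by the following proposition.

\begin{proposition}\label{prop:P}
To each pair $m\le M$ in $\MM$ there corresponds a homeomorphism $\PP=\PP_{m,M}$ of $\R^n$ with these properties.
\begin{enumerate}[\rm(P1)]
\item If $|X|=r$, then $r+m(r)\le|\PP(X)|\le r+M(r)$. Moreover,
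\[
\PP(re_n)=(r+M(r))\,e_n,\qquad \PP(-re_n)=-(r+m(r))\,e_n .
\]
\item $\PP$ maps $\R^{n-1}\times\{0\}$ onto itself. Outside $\B$, it does not depend on $m$ and $M$, and it commutes with $\rf$.
\item $\PP^{-1}$ is Lipschitz, with a constant depending only on $n$.
\item $\Omega_\PP\preccurlyeq\Omega_m+\Omega_M$.
\item $\int_\B|D\PP|^p\preccurlyeq\mathsf I_p[m,M]$ for every $1<p<\infty$.
\end{enumerate}
\end{proposition}

The proof occupies Sections \ref{sec:profile}--\ref{sec:energy}. In them, $m\le M$ are fixed and extended by zero to the negative axis. We write $\Omega=\Omega_m+\Omega_M$. This function satisfies \eqref{eq:sub} and $\Omega(t)\ge t$.

\section{A radial profile between $m$ and $M$}\label{sec:profile}

For $r>0$ define
\[
\sigma(r)=\sup_{0\le a<r<b}\frac{m(b)-M(a)}{b-a}.
\]
This function is lower semicontinuous and may be infinite. Letting $b\to\infty$, and taking $(a,b)=(0,3r)$, we see that
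\begin{equation}\label{eq:sigma}
\sigma(r)\ge1,\qquad m(3r)\le3r\,\sigma(r).
\end{equation}

\begin{lemma}\label{lem:sigma}
$\displaystyle\int_0^1\sigma(r)^pr^{n-1}\dd r\preccurlyeq1+\mathsf E_p[M]+\mathsf R_p[m,M]$.
\end{lemma}

\begin{proof}
Take a competitor $\nu$ for $\mathsf R_p[m,M]$, and extend it by $\nu(t)=t$ for $t\ge1$. Put $w(t)=|\nu'(t)|\,t^{(n-1)/p}\chi_{(0,2)}(t)$. Let $0\le a<r<b$ with $r<1$. If $b\le2a$, then $[a,b]\subset[r/2,2r]$ and
\[
\frac{m(b)-M(a)}{b-a}\le\frac1{b-a}\int_a^b|\nu'|\preccurlyeq r^{(1-n)/p}\,\mathcal Mw(r).
\]
If $b>2a$, the quotient is at most $2M(b)/b$. This equals $2$ for $b\ge1$, while for $b<1$ we have $(M(b)/b)^p\preccurlyeq\int_b^{2b}(M(t)/t)^p\dd t/t$. Altogether,
\[
\sigma(r)^pr^{n-1}\preccurlyeq1+[\mathcal Mw(r)]^p+r^{n-1}\int_r^2\Big(\frac{M(t)}t\Big)^p\frac{\dd t}t .
\]
Integrate over $(0,1)$, using the maximal theorem and Fubini's theorem.
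\end{proof}

The next lemma provides one profile that serves for all $p$ and also inherits the modulus of continuity of the data. Put $\overline m(r)=\int_2^3m(\tau r)\dd\tau$.

\begin{lemma}\label{lem:nu}
There is a non-decreasing function $\nu$ on $[0,\infty)$ such that
\begin{enumerate}[\rm(i)]
\item $m\le\nu\le\min\{M,\overline m\}$;
\item $\Omega_\nu\le4\Omega$;
\item $\nu(r)\le3r\sigma(r)$ and $\nu(r')-\nu(r)\le9\int_r^{r'}\sigma$ for $0<r<r'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
\nu_0(r)=\sup_{b\ge r}\Big\{m(b)-\int_r^b\sigma\Big\}.
\]
The choice $b=r$ gives $\nu_0\ge m$. On $(r,b)$ we have $\sigma\ge(m(b)-M(r))/(b-r)$, and hence $\nu_0\le M$.

Let $r<r'$. In the supremum for $\nu_0(r)$, the terms with $b\le r'$ are at most $m(r')\le\nu_0(r')$. Each term with $b\ge r'$ is the corresponding term for $\nu_0(r')$ minus $\int_r^{r'}\sigma$. Therefore
\begin{equation}\label{eq:nu0}
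0\le\nu_0(r')-\nu_0(r)\le\int_r^{r'}\sigma .
\end{equation}

We claim that $\nu_0(r')-\nu_0(r)\le4\Omega(d)$, where $d=r'-r$. This is clear if $M(r')-m(r)\le4\Omega(d)$, so assume the contrary. Consider $0\le a<\rho<b$ with $\rho\in(r,r')$. If $b-a\le d$, then $a>r'-2d$ and $b<r+2d$, so that
\[
m(b)-M(a)\le m(r)-M(r')+4\Omega(d)<0 .
\]
If $b-a>d$, then \eqref{eq:sub} gives
\[
m(b)-M(a)\le\Omega(b-a)\le2(b-a)\,\Omega(d)/d .
\]
Thus $\sigma\le2\Omega(d)/d$ on $(r,r')$, and the claim follows from \eqref{eq:nu0}.

The function $\overline m$ is increasing, with $\overline m\ge m$ and $\Omega_{\overline m}\le3\Omega$. For $r>0$ it equals $r^{-1}\int_{2r}^{3r}m$, so it is $\mathscr C^1$ there. By \eqref{eq:sigma},
\[
\overline m(r)\le3r\sigma(r),\qquad \overline m\,'(r)\le3m(3r)/r\le9\sigma(r).
\]
Hence $\nu=\min\{\nu_0,\overline m\}$ has all the required properties.
\end{proof}

The two lemmas give the explicit test promised in the introduction. If $\mathsf E_p[M]<\infty$, then $\mathsf R_p[m,M]$ is finite exactly when $\int_0^1\sigma^pr^{n-1}\dd r$ is finite.

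\section{The definition of $\PP$}

We parametrize each closed half-space by the convex cone
\[
\KK=\{(x,r)\in\R^{n-1}\times[0,\infty)\colon|x|\le2r\}.
\]
The parametrizations are given by $\Gamma_\pm(0,0)=0$ and
\[
\Gamma_\pm(x,r)=r\,\gamma_\pm(x/r),\qquad
\gamma_\pm(v)=\frac{\big(4v,\pm(4-|v|^2)\big)}{4+|v|^2}\quad(|v|\le2).
\]
Here $\gamma_\pm$ is a bi-Lipschitz map onto the closed upper or lower unit hemisphere. So $\Gamma_\pm$ is a bi-Lipschitz map onto the corresponding half-space. We have $|\Gamma_\pm(x,r)|=r$, $\Gamma_\pm(0,r)=\pm re_n$ and $\Gamma_-=\rf\circ\Gamma_+$. The two maps agree on $\partial\KK$, which they send onto $\R^{n-1}\times\{0\}$.

Let $\nu$ be the function from Lemma \ref{lem:nu}. For $r,y\ge0$, set
\begin{align*}
A_+(r,y)&=\int_1^2M(r-\tau y)\dd\tau, & U_+(r,y)&=\max\{\nu(r),A_+(r,y)\},\\
A_-(r,y)&=\int_1^2m(r+\tau y)\dd\tau, & U_-(r,y)&=\min\{\nu(r),A_-(r,y)\}.
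\end{align*}
These functions are continuous, and
\begin{gather}
m(r)\le U_\pm(r,y)\le M(r),\qquad U_+(r,0)=M(r),\qquad U_-(r,0)=m(r),\label{eq:U1}\\
U_\pm(r,y)=\nu(r)\qquad\text{if }y\ge r,\label{eq:U2}\\
U_\pm(r,y)\le U_\pm(r',y')\qquad\text{if }r'-r\ge2|y'-y| .\label{eq:U3}
\end{gather}
For \eqref{eq:U2}, note that $A_+=0$ and $A_-\ge\overline m(r)\ge\nu(r)$ when $y\ge r$. Inequality \eqref{eq:U3} holds for $A_\pm$ because $m$ and $M$ are non-decreasing. It passes to $U_\pm$ because $\nu$ is non-decreasing.

Finally, let $\xi(v)=2(|v|-1)_+\,v/|v|$ for $v\in\R^{n-1}$, with $\xi(0)=0$. This is the gradient of the convex function $(|v|-1)_+^2$. It is $2$-Lipschitz, and $|\xi(v)|\le2$ for $|v|\le2$.

\begin{definition}
Define $\Pi_\pm$ on $\KK$ by $\Pi_\pm(0,0)=(0,0)$ and
\[
\Pi_\pm(x,r)=\big(x+\nu(r)\,\xi(x/r),\ r+U_\pm(r,|x|)\big).
\]
On the upper and lower half-spaces, respectively, put $\PP=\Gamma_\pm\circ\Pi_\pm\circ\Gamma_\pm^{-1}$.
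\end{definition}

We check that $\PP$ is a well-defined bijection. Write $\mu=\id+\nu$, which is a modulus, and denote image points by $(z,\rho)$. Split $\KK$ into the \emph{core} $\{|x|\le r\}$ and the \emph{collar} $\{r\le|x|\le2r\}$.

In the core, $z=x$. By \eqref{eq:U2} and \eqref{eq:U3}, the half-line $\{x\}\times[|x|,\infty)$ is mapped bijectively onto $\{x\}\times[\mu(|x|),\infty)$. In the collar, $\Pi_+=\Pi_-$. There the annulus $r\le|x|\le2r$ at height $r$ is stretched radially onto the annulus $r\le|z|\le2\mu(r)$ at height $\mu(r)$. So the core and the collar are mapped bijectively onto the closed sets
\begin{equation}\label{eq:pieces}
\{|z|\le\mu^{-1}(\rho)\}\qquad\text{and}\qquad\{\mu^{-1}(\rho)\le|z|\le2\rho\},
\end{equation}
and their intersection is mapped onto the intersection of these sets.

Thus $\Pi_+$ and $\Pi_-$ are continuous bijections of $\KK$ that preserve $\partial\KK$ and agree on it. Hence $\PP$ is a continuous bijection of $\R^n$. Property (P1) follows from \eqref{eq:U1}. For $r\ge1$ we have $\nu(r)=U_\pm=r$, so $\Pi_\pm(x,r)=(x+r\xi(x/r),2r)$. This gives (P2).

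\section{Lipschitz continuity of $\PP^{-1}$}

Suppose that a convex set is the union of two closed sets, on each of which a map is $L$-Lipschitz. Then the map is $L$-Lipschitz on the union, since a segment joining the two sets meets their intersection. To prove (P3), it therefore suffices to estimate $\Pi_\pm^{-1}$ on each of the sets \eqref{eq:pieces}. Let $(z,\rho)=\Pi_\pm(x,r)$ and $(z',\rho')=\Pi_\pm(x',r')$, with $0<r\le r'$; the vertex is included by continuity.

Suppose that both points lie in the core. Then $x'-x=z'-z$. If $r'-r\ge2|x'-x|$, then $\rho'-\rho\ge r'-r$ by \eqref{eq:U3}. In all cases,
\[
r'-r\le\max\{2|z'-z|,|\rho'-\rho|\}.
\]

Suppose that both points lie in the collar. Then
\[
\rho'-\rho=(r'-r)+(\nu(r')-\nu(r)),
\]
and both summands are non-negative. With $v=x/r$ and $v'=x'/r'$, we have
\begin{align}
x'-x&=r'(v'-v)+(r'-r)v,\label{eq:xv}\\
z'-z&=\big[r'(v'-v)+\nu(r')(\xi(v')-\xi(v))\big]\notag\\
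&\qquad+(r'-r)v+(\nu(r')-\nu(r))\,\xi(v).\notag
\end{align}
Since $\langle\xi(v')-\xi(v),v'-v\rangle\ge0$, the vector in square brackets has length at least $r'|v'-v|$. Hence $r'|v'-v|\le|z'-z|+2(\rho'-\rho)$, and so
\[
|x'-x|\le|z'-z|+4(\rho'-\rho),\qquad r'-r\le\rho'-\rho .
\]
This proves (P3). In particular, $\PP$ is a homeomorphism.

\section{Modulus of continuity of $\PP$}

Let $(x,r)$ and $(x',r')$ be points of $\KK$ with $0<r\le r'$, and put $d=|x'-x|+r'-r$. Between these points $A_\pm$ changes by at most $\Omega(2d)\le2\Omega(d)$, and $\nu$ by at most $4\Omega(d)$. So the last component of $\Pi_\pm$ changes by at most $5\Omega(d)$.

For the horizontal component, \eqref{eq:xv} gives $|v'-v|\le2d/r$. Therefore
\[
|\nu(r')\xi(v')-\nu(r)\xi(v)|\le2\,(\nu(r')-\nu(r))+4\,\nu(r)\min\{1,d/r\}.
\]
We have $\nu(r)\le M(r)\le\Omega(r)$, and $\Omega(r)\min\{1,d/r\}\le2\Omega(d)$ by \eqref{eq:sub}. Thus $\Omega_{\Pi_\pm}\preccurlyeq\Omega$. By \eqref{eq:sub}, this bound survives the bi-Lipschitz changes of variables $\Gamma_\pm$. Splitting a segment where it crosses $\R^{n-1}\times\{0\}$, we obtain (P4).

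\section{Energy of $\PP$}\label{sec:energy}

Assume that $\mathsf I_p[m,M]<\infty$. By Lemmas \ref{lem:sigma} and \ref{lem:nu}, $\nu$ is locally absolutely continuous on $(0,1]$, and
\[
1+\nu'(r)+\frac{\nu(r)}r\preccurlyeq\sigma(r)\qquad\text{almost everywhere.}
\]
For $y>0$ we may write
\[
A_+=\frac1y\int_{r-2y}^{r-y}M,\qquad A_-=\frac1y\int_{r+y}^{r+2y}m .
\]
These functions are $\mathscr C^1$. Inequality \eqref{eq:U3} for $A_\pm$ shows that $|\partial_yA_\pm|\le2\,\partial_rA_\pm$. Also
\[
\partial_rA_\pm\le\frac{g(r+2y)-g(r-2y)}y,
\]
with $g=M$ or $g=m$, respectively. Hence $\Pi_\pm$ is locally Sobolev in $\{0<|x|<2r<2\}$. In view of \eqref{eq:U2},
\begin{equation}\label{eq:gradient}
|D\Pi_\pm(x,r)|\preccurlyeq\sigma(r)+\chi_{\{|x|<r\}}\frac{g(r+2|x|)-g(r-2|x|)}{|x|}.
\end{equation}

We integrate the $p$-th power over $\KK\cap\{r<1\}$. The first term contributes a multiple of $\int_0^1\sigma^pr^{n-1}\dd r$, which is estimated in Lemma \ref{lem:sigma}. For the second term, use polar coordinates in $x$ and substitute $a=r-2|x|$, $b=r+2|x|$. Its contribution is at most a multiple of
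\[
\int_0^3\int_{-b/3}^b\frac{[g(b)-g(a)]^p}{(b-a)^{p+2-n}}\dd a\dd b .
\]
We split this integral into three parts.
\begin{itemize}
\item The part with $a<0$ is $\preccurlyeq\int_0^3(g(b)/b)^pb^{n-1}\dd b\preccurlyeq1+\mathsf E_p[M]$.
\item The part with $0<a<b\le2$ is at most $\mathsf D_p[g]$.
\item If $a>0$ and $b>2$, then $g(b)-g(a)\le3(b-a)$, so the integrand is bounded.
\end{itemize}
Thus the right side of \eqref{eq:gradient} has $p$-th power integral $\preccurlyeq\mathsf I_p[m,M]$.

A continuous map that is of class $\W^{1,p}$ on both sides of a hyperplane is of class $\W^{1,p}$ across it. We apply this to $\Pi_\pm$, with a hyperplane containing the axis $x=0$. We then apply it to $\PP$, with the hyperplane $\R^{n-1}\times\{0\}$. This proves (P5) and completes the proof of Proposition \ref{prop:P}.

\section{Conclusion}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
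Let $\phi,\psi\in\MM$ satisfy $\psi^{-1}\le\phi$. There is $H\in\HH$, with inverse $F$, such that
\begin{equation}\label{eq:main1}
\omega_H(0;t)=\phi(t),\qquad\omega_F(0;t)=\psi(t)\qquad\text{for all }t\ge0,
\end{equation}
\begin{equation}\label{eq:main2}
\Omega_H\preccurlyeq\Omega_\phi+\Omega_{\psi^{-1}},\qquad \Omega_F\preccurlyeq\Omega_\psi+\Omega_{\phi^{-1}},
\end{equation}
and, for every $1<p<\infty$,
\begin{equation}\label{eq:main3}
\int_\B|DH|^p\preccurlyeq\mathsf I_p[\psi^{-1},\phi],\qquad
\int_\B|DF|^p\preccurlyeq\mathsf I_p[\phi^{-1},\psi].
\end{equation}
If $\phi=\psi$, then $F=\rf\circ H\circ\rf$, and $H$ is the identity on $\R^{n-1}\times\{0\}$.

Conversely, let $H\in\HH$ be arbitrary, and define $\phi$ and $\psi$ by \eqref{eq:main1}. Then $\phi,\psi\in\MM$ and $\psi^{-1}\le\phi$, and each inequality in \eqref{eq:main2} and \eqref{eq:main3} holds in the reverse direction.
\end{theorem}

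\begin{proof}
The hypothesis is equivalent to $\phi^{-1}\le\psi$. So we may define
\[
\PP=\PP_{\psi^{-1},\phi},\qquad \QQ=\rf\circ\PP_{\phi^{-1},\psi}\circ\rf,\qquad H=\QQ^{-1}\circ\PP .
\]
By (P1) and (P2), $H\in\HH$. Let $Y=H(X)$, $r=|X|$ and $s=|Y|$. Since $\PP(X)=\QQ(Y)$, property (P1) gives
\[
s+\phi^{-1}(s)\le r+\phi(r),\qquad r+\psi^{-1}(r)\le s+\psi(s).
\]
The function $\id+\phi^{-1}$ is strictly increasing and takes the value $r+\phi(r)$ at $\phi(r)$. So the first inequality says that $s\le\phi(r)$. Likewise, the second says that $r\le\psi(s)$.

On the axis we have
\[
\QQ(se_n)=(s+\phi^{-1}(s))\,e_n,\qquad \QQ(-se_n)=-(s+\psi(s))\,e_n .
\]
Hence $H(re_n)=\phi(r)e_n$ and $F(-se_n)=-\psi(s)e_n$. This proves \eqref{eq:main1}.

The outer maps in $H=\QQ^{-1}\circ\PP$ and $F=\PP^{-1}\circ\QQ$ are Lipschitz, by (P3). Therefore \eqref{eq:main2} and \eqref{eq:main3} follow from (P4) and (P5). If $\phi=\psi$, then $\QQ=\rf\circ\PP\circ\rf$. This gives $F=\rf\circ H\circ\rf$. By (P2), it also gives $\QQ=\PP$ on $\R^{n-1}\times\{0\}$.

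For the converse, \eqref{eq:inverse} identifies $\psi^{-1}$ and $\phi$ with the functions $m$ and $M$ of $H$. The lower bound for $\Omega_H$ is \eqref{eq:lowerOmega}. The lower bound for the energy follows from Proposition \ref{prop:nec} with $T=2$, together with \eqref{eq:bigball}. When $p<n$, we use \eqref{eq:subcritical} in place of part (b) of that proposition. The same reasoning applies to $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
For necessity, translate $x_\circ$ and $h(x_\circ)$ to the origin. Then apply \eqref{eq:inverse} and Proposition \ref{prop:nec}, with $p=n$ and small $T$, to $h$ and to $f$.

For sufficiency, choose $\varepsilon>0$ such that $\varepsilon$ and $\phi(\varepsilon)$ are less than $\min\{\delta,1\}$. Define $m,M\in\MM$ to equal $\psi^{-1}$ and $\phi$ on $[0,\varepsilon]$ and to be affine on $[\varepsilon,1]$. Then $m\le M$. By (A), $\mathsf E_n[M]$ and $\mathsf E_n[m^{-1}]$ are finite.

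Each of $m$, $M$, $m^{-1}$, $M^{-1}$ is the sum of a Lipschitz function and a truncation $\min\{g,g(\varepsilon')\}$, where $g$ is one of the functions in (B) and $\varepsilon'<\delta$. Truncation does not increase the integral in (B), and the truncated function is constant on $[\varepsilon',2]$. So $\mathsf D_n$ is finite for all four functions.

The function $\nu$ on $(0,\varepsilon]$, continued affinely to the point $(1,1)$, shows that $\mathsf R_n[m,M]<\infty$. Next, take $\min\{\nu_*,\varepsilon\}$ on $(0,\phi(\varepsilon)]$ and $M^{-1}$ on $[\phi(\varepsilon),1]$. This function is continuous and is at least $M^{-1}$. It is at most $m^{-1}$, because $m^{-1}=\psi$ up to $\psi^{-1}(\varepsilon)$ and $m^{-1}\ge\varepsilon$ beyond that point. Hence $\mathsf R_n[M^{-1},m^{-1}]<\infty$. Now apply Theorem \ref{thm:main} to the pair $(M,m^{-1})$, and restrict the resulting map to $\B$.
\end{proof}

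\begin{proof}[Proof of Theorem \ref{thm:equal}]
The inequality $\phi^{-1}\le\phi$ is equivalent to $\phi\ge\id$. When it holds, $\nu=\id$ shows that $\mathsf R_n[\phi^{-1},\phi]\le1$. Both assertions now follow from Theorem \ref{thm:main} with $\psi=\phi$ and $p=n$.
\end{proof}

\begin{remark}\label{rem:IOZ}
Suppose that $\phi\in\MM$, that $\phi(t)/t$ is non-increasing, that $\phi^{-1}$ is Lipschitz, and that $\mathsf E_n[\phi]<\infty$. Then $\Omega_\phi=\phi\ge\id$. For $a<b$, the quotient $(\phi(b)-\phi(a))/(b-a)$ is at most $\phi(b)/b$, so $\mathsf D_n[\phi]\preccurlyeq1+\mathsf E_n[\phi]$. Thus all the conditions of Theorem \ref{thm:equal} hold.

The hypotheses \eqref{eq:IOZ} imply these assumptions, since they give $\phi'\ge1/C$. The theorem of \cite{IOZ} is stated with the norm $\|X\|=|x|+|t|$. To obtain that form, conjugate $H$ by the bi-Lipschitz map $X\mapsto\|X\|X/|X|$, which fixes the axis and the horizontal hyperplane.
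\end{remark}

\begin{remark}
We also obtain all the global moduli, up to constant factors. Each $\Omega_H$ is subadditive, and so it is comparable to its least concave majorant. If $H\in\HH$ has bi-conformal energy, the majorants of $\Omega_H$ and $\Omega_F$ satisfy (A), by Theorem \ref{thm:global}(a).

Conversely, let $\Phi$ and $\Psi$ be concave moduli satisfying (A). Put $\phi(t)=\frac12\big(t+\Phi(t)/\Phi(1)\big)$ on $[0,1]$, and define $\psi$ from $\Psi$ in the same way. Extended by the identity, both functions satisfy the assumptions of Remark \ref{rem:IOZ}, and $\psi^{-1}\le\id\le\phi$. Theorem \ref{thm:main} then gives a deformation of bi-conformal energy for which $\Omega_H$ and $\Omega_F$ are comparable on $(0,1]$ to $\Phi$ and $\Psi$.
\end{remark}

\end{document}
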